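\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\mY}{\mathfrak m_Y}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the nonlinear uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the nonlinear uncertainty principle of Cohen and Dyatlov.
No projection theorem or sum-product theorem is assumed. We linearize the phase on small boxes,
which leaves a problem about the dilates of a single subset of~$\R$. This is solved using only
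the Balog--Szemer\'edi--Gowers theorem and two classical sumset inequalities.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the oscillatory integral operator
\begin{equation}
\label{e:B}
\B f(x)=(2\pi h)^{-\frac12}\int_\R e^{\frac ih\Theta(x,y)}\chi(x,y)f(y)\,dy,\qquad 0<h\leq 1.
\end{equation}
Its phase $\Theta$ is a smooth real function on an open set $\mathcal U\subset\R^2$, and its amplitude
$\chi$ is smooth and supported in a compact set $\mathcal K\subset\mathcal U$.
For Borel sets $X,Y\subset\R$, the Cauchy--Schwarz inequality gives the \emph{volume bound}
\begin{equation}
\label{e:volume}
\|\one_X\B\one_Y\|_{L^2\to L^2}\leq \sup|\chi|\cdot h^{-\frac12}\sqrt{|X|\,|Y|}.
\end{equation}
This shows no decay when $|X|\,|Y|$ is close to~$h$. Cohen and Dyatlov~\cite{CD} proved that the norm
still decays like a power of~$h$ in this case, provided that $\Theta$ is nonlinear and $Y$ has some branching.
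Their theorem is applied to hyperbolic surfaces by Cohen--Li--Tao~\cite{CLT}. Our purpose is to give
a short proof of it.

\subsection{Assumptions on the phase and the main theorem}

Write $\omega:=\partial_x\partial_y\Theta$. The phase is required to be nondegenerate and nonlinear:
\begin{equation}
\label{e:phase}
\omega\neq 0,\qquad \partial_x\partial_y\log|\omega|\neq 0\qquad\text{on }\mathcal U.
\end{equation}
As in~\cite{CD}, we put $Y(r):=Y+[-r,r]$ and $\M_r(Y):=\sup_{y\in\R}|Y\cap[y,y+r]|$.

\begin{theorem}[{\cite[Theorem~1.1]{CD}}]
\label{t:main}
Given $\zeta\in(0,0.1]$, there is $\beta\in(0,\zeta/2]$ with the following property.
Let $\epsilon\in(0,0.1\beta]$, $h\in(0,1]$, and let $\B$ be as in~\eqref{e:B}, with a phase
obeying~\eqref{e:phase}. Suppose that $X,Y\subset\R$ and $C_0,\mY>0$ satisfy
\begin{align}
\label{e:A1}
\M_{|Y(h^{1/2})|}(Y)&\leq C_0h^\zeta\mY,\\
\label{e:A2}
\M_{h^\beta}(Y)&\leq C_0h^{33\epsilon}\mY,\\
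\label{e:A3}
\M_r(Y)&\leq C_0r^{1-\zeta}h^{\zeta-\beta}\quad\text{for }h\leq r\leq h^{\frac12},\\
\label{e:A4}
|X|\,\mY&\leq C_0h^{1-\epsilon},\qquad |Y|\leq\mY.
\end{align}
Then
\begin{equation}
\label{e:main}
\|\one_X\B\one_Y\|_{L^2\to L^2}\leq Ch^\epsilon,
\end{equation}
with $C$ determined by $\zeta,C_0,\mathcal U,\mathcal K$, finitely many $C^\infty$-seminorms of $\Theta$ and~$\chi$,
and upper bounds for $|\omega|^{-1}$ and $|\partial_x\partial_y\log|\omega||^{-1}$.
\end{theorem}

In~\S\ref{s:reduce} we deduce Theorem~\ref{t:main} from Proposition~\ref{p:energy}, a statement on the additive
energy of dilates, which is proved in~\S\ref{s:energy}. We make three comments:
\begin{itemize}
\item The only results quoted without proof are the three standard facts from additive combinatorics
in~\S\ref{s:tools}. Their discrete versions hold in every abelian group.
\item The constant $C$ is independent of $\epsilon$, and the proof works with $12$ in place of~$33$ in~\eqref{e:A2}.
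\item The hypotheses \eqref{e:A1}--\eqref{e:A4} survive translating $X,Y$ or passing to subsets, with $\mY$ unchanged.
\end{itemize}

\subsection{Earlier work and outline of the proof}

The argument in~\cite{CD} decomposes $X,Y$ into uniform sets by pruning trees. It then uses an $L^4$ estimate to
reach the additive energy of nonlinear images of~$Y$ at the scale~$h^{1/2}$. That energy is bounded by
Shmerkin's nonlinear projection theorem~\cite{Shmerkin}, which is derived by a multiscale analysis from Bourgain's
projection theorem~\cite{Bourgain}. The shortest proof of the latter that we know is due to
O'Regan--Shmerkin--Wang~\cite{OSW}. For Ahlfors--David regular sets, \cite{CD2} obtains an explicit exponent from a
Furstenberg set estimate.

We linearize at the start, so that no nonlinear projection ever appears. Suppose that \eqref{e:main} fails.
\begin{itemize}
\item On a small box $I\times J$ the phase is essentially $\omega xy$ with $\omega$ constant.
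By Cauchy--Schwarz, some rescaled piece $S$ of~$Y$ has nearly maximal additive energy with another piece
after dilation by $z=\omega(x,y)/\omega(x,y')$, for many $x\in X$. Nonlinearity makes these numbers $z$ spread out.
\item The dilations which nearly preserve a large part of $S$ behave like a ring. So they fill an interval,
and this forces $S$ to look like an interval (Proposition~\ref{p:energy}).
\item Hence, once $Y$ branches at some scale, it branches fully at all smaller scales down to~$h^{1/2}$.
This contradicts~\eqref{e:A1}.
\end{itemize}

\subsection{Attribution of ideas}

The passage from uncertainty principles to additive energy goes back to Dyatlov--Zahl~\cite{DZ}.
From~\cite{CD} we take the refined volume bound, the resulting relation between $X$ and~$Y$
(Lemmas~\ref{l:volume} and~\ref{l:dual}, both reproved here), and the role of the ratio $\omega(x,y)/\omega(x,y')$.
Uniform sets, and linearization over short ranges of scales, are familiar from~\cite{Bourgain,KS,Shmerkin}.
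Bourgain--Dyatlov~\cite{BD} also linearize a phase before using sum-product theory.

Proposition~\ref{p:energy} is a form of Bourgain's theorem for product sets. Its proof follows the plan of~\cite{OSW}:
the elimination argument of Edgar--Miller~\cite{EM}, a two-ends rescaling, sumset inequalities, and an average over
directions as in Kaufman~\cite{Kaufman}. The use of the Balog--Szemer\'edi--Gowers theorem in this context is Bourgain's.
We shorten the elimination by generating an interval rather than a set of positive measure, after which each step is
a division with remainder.

\section{Uniform sets}

\subsection{Notation}
\label{s:notation}

An \emph{$r$-interval} is an interval of length~$r$, and $|E|_r$ is the least number of closed $r$-intervals
covering~$E$. We often use without comment that $\M_r(E)$ increases with~$r$ and that
\[
\M_{Rr}(E)\leq\lceil R\rceil\,\M_r(E),\qquad |E|\leq |E|_r\,\M_r(E).
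\]
Fourier transforms are normalized by $\widehat\nu(\xi)=\int e^{-i\xi y}\,d\nu(y)$.

The number $\beta$ will be chosen in~\S\ref{s:end}. We write $a\lesssim b$ if $a\leq Cb$, where $C$ may depend
on $\beta$ and on the data listed in Theorem~\ref{t:main}. We take $h\leq h_0$, with $h_0$ small in terms of the same
quantities; for $h>h_0$, \eqref{e:main} follows from~\eqref{e:volume} and~\eqref{e:A4}. Put
\[
K:=\lceil h^{-\beta}\rceil.
\]
We write $a\lessapprox b$ if $a\leq K^Cb$ with $C$ \emph{depending only on $\zeta$, and not on~$\beta$}. We write
$a\approx b$ if $a\lessapprox b\lessapprox a$. Thus $h^\epsilon\approx h^\beta\approx 1$, and $a\lesssim b$ implies
$a\lessapprox b$ because $h$ is small.

\subsection{Decomposition into uniform sets}

Call a set $F\subset[0,1)$ of positive measure \emph{uniform} if
\begin{equation}
\label{e:uniform}
|F\cap J|_{r'}\lessapprox\frac{\M_r(F)}{\M_{r'}(F)}\qquad
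\text{for all }h\leq r'\leq r\leq1\text{ and all $r$-intervals }J.
\end{equation}
Taking $r=1$, we see that a uniform set has
\begin{equation}
\label{e:uniform2}
|F|_r\,\M_r(F)\approx|F|\qquad\text{for all }r\in[h,1].
\end{equation}
Since we can afford to lose powers of $K$, no pruning is needed to produce such sets.

\begin{lemma}
\label{l:uniform}
Every $E\subset[0,1)$ splits into $\lesssim1$ sets, each of which is uniform or has measure at most $K^{-2}|E|$.
\end{lemma}

\begin{proof}
Assume that $|E|>0$ and put $N:=\lceil1/\beta\rceil$. For $x\in E$ and $0\leq j\leq N$, let $I_j(x)\ni x$ be the
half-open $K$-adic interval of length $K^{-j}$. The points with $|E\cap I_j(x)|\leq K^{-N-3}|E|$ for some $j$ form
one piece, of measure at most $(N+1)K^{-3}|E|\leq K^{-2}|E|$. Sort the other points according to the integers
$k_0,\dots,k_N\in[0,N+2]$ for which
\[
K^{-k_j-1}|E|<|E\cap I_j(x)|\leq K^{-k_j}|E|.
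\]
There are $\lesssim 1$ classes. Let $F$ be one with $|F|>K^{-2}|E|$.

For $r\in[h,1]$, take the least $j$ with $K^{-j}\leq r$ and put $w(r):=K^{-k_j}|E|$. An $r$-interval $J$ meets at most
$K+1$ of the $K$-adic intervals of length $K^{-j}$. Those which meet $F$ contain a part of $E$ of measure
between $w(r)/K$ and~$w(r)$. Since $K$-adic intervals are nested, it follows that
\[
\M_r(F)\lessapprox w(r),\qquad |F\cap J|_{r'}\lessapprox w(r)/w(r')\quad\text{for }h\leq r'\leq r.
\]
As $w(1)=|E|\approx|F|$, the second bound gives $\M_r(F)\geq|F|/|F|_r\gtrapprox w(r)$.
Therefore $\M_r(F)\approx w(r)$, and \eqref{e:uniform} follows.
\end{proof}

\section{Proof of the uncertainty principle}

\subsection{Basic reductions and volume bounds}

By a partition of unity and translations, we may suppose that $\chi$ is supported in the interior of a square
$[0,\ell]^2\subset\mathcal U$ with $\ell\leq1$, and that $X,Y\subset[0,\ell)$. On this square $\omega$ and
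$\partial_x\partial_y\log|\omega|$ have constant signs and absolute values $\gtrsim1$.

Split $X$ and $Y$ by Lemma~\ref{l:uniform}. By~\eqref{e:volume} and~\eqref{e:A4}, a piece which is not uniform contributes
$\lesssim K^{-1}h^{-\epsilon/2}\leq h^\epsilon$ to the norm in~\eqref{e:main}. So it is enough to reach a contradiction
from the following assumption, which is in force until the end of~\S\ref{s:reduce}:
\begin{equation}
\label{e:contra}
X,Y\text{ are uniform}\qquad\text{and}\qquad \sigma:=\|\one_X\B\one_Y\|_{L^2\to L^2}\geq\Lambda h^\epsilon.
\end{equation}
Here $\Lambda\geq1$ is a large constant, on which no implicit constant will depend.

\begin{lemma}
\label{l:volume}
For $r\in[h,1]$ we have $\sigma^2\lesssim r^{-1}\M_r(X)\,|Y|_{h/r}$, and likewise with $X,Y$ interchanged.
\end{lemma}

\begin{proof}
Let $J$ be an interval of length $s:=h/r$. Take a real cutoff $\psi$, equal to 1 on~$J$ and supported in $J(s)$,
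with $|\psi^{(j)}|\lesssim s^{-j}$ for $j\leq 2$. The kernel of $\B\psi^2\B^*$ is
\[
(2\pi h)^{-1}\int e^{\frac ih(\Theta(x,y)-\Theta(x',y))}\chi(x,y)\overline{\chi(x',y)}\psi(y)^2\,dy.
\]
The $y$-derivative of $\Theta(x,y)-\Theta(x',y)$ has size $\gtrsim|x-x'|$, and the next two derivatives are
$\lesssim|x-x'|$. Integrating by parts twice when $|x-x'|\geq r$, we find that the kernel is
$\lesssim r^{-1}(1+|x-x'|/r)^{-2}$. Schur's test now gives $\|\one_X\B\one_J\|^2\lesssim r^{-1}\M_r(X)$.
To get the first bound, sum this over $|Y|_s$ intervals $J$ covering~$Y$. For the second, pass to the adjoint.
\end{proof}

Under~\eqref{e:contra} these bounds are nearly sharp, so the branching of $X$ is determined by that of~$Y$.
We express this using the density $D(s):=\M_s(Y)/s$.

\begin{lemma}
\label{l:dual}
We have $|Y|\approx\mY$ and
\begin{equation}
\label{e:dual}
\M_r(X)\approx D(h/r)\,|X|\qquad\text{for all }r\in[h,1].
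\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma\gtrapprox1$, \eqref{e:volume} and~\eqref{e:A4} give $h\lessapprox|X|\,|Y|\leq|X|\,\mY\lessapprox h$.
Thus $|Y|\approx\mY$ and $|X|\,|Y|\approx h$. By Lemma~\ref{l:volume} and~\eqref{e:uniform2},
\[
1\lessapprox\frac{\M_r(X)\,|Y|_{h/r}}{r}\approx\frac{\M_r(X)}{D(h/r)\,|X|},\qquad
1\lessapprox D(h/r)\,|X|_r\approx\frac{D(h/r)\,|X|}{\M_r(X)}.\qedhere
\]
\end{proof}

\subsection{Reduction to the additive energy of dilates}
\label{s:reduce}

\subsubsection{The additive energy statement}

The next proposition says that a set of measure about $L$, whose dilates by many different factors all have nearly
maximal energy with one fixed set, is as concentrated as an $L$-interval. Here $zS:=\{zy\mid y\in S\}$.

\begin{proposition}
\label{p:energy}
For each $\zeta\in(0,1)$ there is $C$ with the following property. Let $K\geq2$, $\delta\in(0,1]$, and $L>0$ be arbitrary.
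Let $S,S'\subset[-2,2]$ be open sets and $\lambda$ a probability measure on a finite set $Z\subset[K^{-1},K]$. Suppose that
\begin{align}
\label{e:P1}
|S(\delta)|,\ |S'|&\leq KL,\\
\label{e:P2}
\lambda(\Omega)&\leq K|\Omega|^\zeta\quad\text{for all intervals $\Omega$ with }|\Omega|\geq\delta,\\
\label{e:P3}
\|\one_{zS}*\one_{S'}\|_{L^2}^2&\geq K^{-1}L^3\quad\text{for all }z\in Z.
\end{align}
Then $\M_\rho(S)\geq K^{-C}\min(\rho,L)$ for all $\rho>0$.
\end{proposition}

\subsubsection{A dichotomy at each scale}

Put
\[
n:=\lceil3/\zeta\rceil,\qquad \rho:=h^{\frac1{2n}},\qquad \delta:=\rho^2,
\]
and require that $\beta\leq\frac1{2n}$; in particular $\beta\leq\zeta/2$.
We show that $Y$ either does not branch between the scales $s$ and $\rho s$, or branches fully
between the scales $\rho s$ and $\rho^2s$.

\begin{lemma}
\label{l:dichotomy}
If $\rho^{n-2}\leq s\leq\rho^3$, then
\[
\M_{\rho s}(Y)\gtrapprox\M_s(Y)\qquad\text{or}\qquad D(\rho s)\gtrapprox D(\rho^2s).
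\]
\end{lemma}

\begin{proof}
1. We first linearize the phase. Put $r:=h/(\delta s)$, so that $h\leq r\leq h^{1/2}\leq\rho^3$.
Partition $[0,\infty)$ into half-open $r$-intervals~$I$, and also into half-open $s$-intervals~$J$.
Let $x_I,y_J$ be their left endpoints. Choose $I,J,J'$ independently at random, $I$ with probability $|X\cap I|/|X|$
and each of $J,J'$ with probability $|Y\cap J|/|Y|$. Put $\omega_{IJ}:=\omega(x_I,y_J)$ and define two probability measures:
\begin{itemize}
\item $\nu_J$ is the law of $(y-y_J)/s$, where $y$ is uniformly distributed in $Y\cap J$;
\item $\pi_I$ is the law of $s(x-x')/h$, where $x,x'$ are independent and uniformly distributed in $X\cap I$.
It is supported in $[-1/\delta,1/\delta]$.
\end{itemize}
For a kernel $\Psi(x,y)$, let $\|\Psi\|_{X,Y}$ be the norm of its integral operator $L^2(Y)\to L^2(X)$ when both
sets carry \emph{normalized} Lebesgue measure. Abbreviate $\|\Psi\|_{I,J}:=\|\Psi\|_{X\cap I,Y\cap J}$.
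For $\Psi:=e^{i\Theta/h}\chi$ we have
\begin{equation}
\label{e:blocks}
\E\|\Psi\|_{I,J}^2\geq\|\Psi\|_{X,Y}^2=\frac{2\pi h\sigma^2}{|X|\,|Y|}\gtrsim\Lambda^2h^{3\epsilon}\frac{\mY}{|Y|}.
\end{equation}
The first inequality holds because the squared norm of an operator is at most the sum of the squared norms of its blocks.
The last one uses~\eqref{e:contra} and~\eqref{e:A4}.

On $(X\cap I)\times(Y\cap J)$, integrating $\omega$ over a rectangle gives
\[
\Theta(x,y)-\Theta(x,y_J)-\Theta(x_I,y)+\Theta(x_I,y_J)=\omega_{IJ}(x-x_I)(y-y_J)+O\big(rs(r+s)\big).
\]
Since $rs(r+s)/h=(r+s)/\delta\leq2\rho$, there are functions $a,b$ of modulus 1 with
\[
\Psi=\chi(x_I,y_J)\,a(x)b(y)\,\Psi_{IJ}+O(\rho),\qquad \Psi_{IJ}:=e^{\frac ih\omega_{IJ}(x-x_I)(y-y_J)}.
\]
As $\rho^2\leq h^{2\beta}$ is much smaller than $h^{3\epsilon}$, the lower bound in~\eqref{e:blocks} also holds for
$\E\|\Psi_{IJ}\|_{I,J}^2$. If $T$ is the operator with kernel $\Psi_{IJ}$, then bounding $\|TT^*\|$ by the
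Hilbert--Schmidt norm gives
\[
\|\Psi_{IJ}\|_{I,J}^4\leq\int|\widehat\nu_J(\omega_{IJ}\xi)|^2\,d\pi_I(\xi).
\]
Apply Cauchy--Schwarz in $(I,J)$ and then in $(I,\xi)$, and recall that $\mY\geq|Y|$. We obtain
\begin{equation}
\label{e:G}
\E G\gtrsim\Lambda^8h^{12\epsilon}\frac{\mY}{|Y|},\qquad
G:=\int\big|\widehat\nu_J(\omega_{IJ}\xi)\,\widehat\nu_{J'}(\omega_{IJ'}\xi)\big|^2\,d\pi_I(\xi)\leq1.
\end{equation}
In particular $\E G\gtrapprox1$.

\smallskip\noindent
2. We next fix $J$ and $J'$. By~\eqref{e:A2} and since $s\leq h^\beta$, the event $|y_J-y_{J'}|\leq h^\beta$ has
probability $\lesssim h^{33\epsilon}\mY/|Y|$. Choose $\Lambda$ so large that this is at most $\frac14\E G$.
For $\theta>0$, each of the events
\[
|X\cap I|\leq\theta\,\M_r(X),\qquad |Y\cap J|\leq\theta\,\M_s(Y),\qquad |Y\cap J'|\leq\theta\,\M_s(Y)
\]
has probability $\lessapprox\theta$ by~\eqref{e:uniform2}, and the event $G\leq\theta$ contributes at most $\theta$ to $\E G$.
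Take $\theta=K^{-C}$ with $C$ large. Then with probability at least $\frac12\E G\gtrapprox1$, none of these five events occurs.
So we can fix $J,J'$ and a family $\mathcal I$ of intervals~$I$, of total probability $\gtrapprox1$, such that
\begin{gather}
\label{e:goodJ}
|y_J-y_{J'}|\geq h^\beta,\qquad |Y\cap J|,\ |Y\cap J'|\gtrapprox\M_s(Y),\\
\label{e:goodI}
|X\cap I|\gtrapprox\M_r(X),\qquad G\gtrapprox1\qquad\text{for all }I\in\mathcal I.
\end{gather}

\smallskip\noindent
3. Let $S\subset[-2,2]$ be the open $\delta$-neighborhood of $s^{-1}((Y\cap J)-y_J)$, and define $S'$ from $J'$ in the same way. Put
\[
L:=\frac{D(s)}{D(\delta s)}=\frac{\delta\,\M_s(Y)}{\M_{\delta s}(Y)}.
\]
By the uniformity~\eqref{e:uniform} of~$Y$,
\begin{equation}
\label{e:S}
|S(\delta)|,\ |S'|\lessapprox L,\qquad \M_\rho(S)\lessapprox\frac{\delta\,\M_{\rho s}(Y)}{\M_{\delta s}(Y)}.
\end{equation}
We claim that for each $I\in\mathcal I$,
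\begin{equation}
\label{e:large-energy}
\|\one_{z(x_I)S}*\one_{S'}\|_{L^2}^2\gtrapprox L^3,\qquad\text{where }z(x):=\frac{\omega(x,y_J)}{\omega(x,y_{J'})}.
\end{equation}
Fix a constant $c\in(0,\frac12]$ with $c|\omega|\leq1$ on $[0,\ell]^2$. Let $f,f'$ be the densities obtained by convolving
$\nu_J,\nu_{J'}$ with the uniform probability measure on $[-c\delta,c\delta]$. By~\eqref{e:goodJ} we have
$f\lessapprox L^{-1}\one_S$ and $f'\lessapprox L^{-1}\one_{S'}$. Let $\varphi$ be the density of
$\omega_{IJ}u+\omega_{IJ'}u'$, where $u,u'$ are independent with densities $f,f'$.
Since $\sin t/t\geq\frac12$ for $|t|\leq1$, the integrand in~\eqref{e:G} is $\lesssim|\widehat\varphi(\xi)|^2$ on $\supp\pi_I$.
By~\eqref{e:goodI} and~\eqref{e:dual}, the $\pi_I$-measure of a unit interval is at most
\[
\frac{\M_{h/s}(X)}{|X\cap I|}\lessapprox\frac{\M_{h/s}(X)}{\M_r(X)}\approx\frac{D(s)}{D(\delta s)}=L.
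\]
Therefore
\[
1\lessapprox G\lessapprox L\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\widehat\varphi|^2
\lesssim L\|\widehat\varphi\|_{H^1}^2\lesssim L\|\varphi\|_{L^2}^2
\lessapprox L^{-3}\|\one_{z(x_I)S}*\one_{S'}\|_{L^2}^2.
\]
The third inequality is the Sobolev embedding on unit intervals. The fourth uses Plancherel's theorem and
the bounded support of~$\varphi$. This proves~\eqref{e:large-energy}.

\smallskip\noindent
4. We now use the nonlinearity of the phase. The function $z$ is positive and comparable to~1 on $[0,\ell]$, and by~\eqref{e:goodJ}
\[
|\partial_x\log z(x)|=\bigg|\int_{y_{J'}}^{y_J}\partial_x\partial_y\log|\omega(x,y)|\,dy\bigg|\gtrsim h^\beta\gtrapprox1.
\]
Let $\lambda$ be the law of $z(x_I)$ conditioned on $I\in\mathcal I$, and let $\Omega$ be an interval of length $t\in[\delta,1]$.
Since $r\leq t$, all the intervals $I$ with $z(x_I)\in\Omega$ lie in one interval of length $\lessapprox t$.
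As $h\leq h/t\leq h^{1/2}$, \eqref{e:dual} and~\eqref{e:A3} give
\[
\lambda(\Omega)\lessapprox\frac{\M_t(X)}{|X|}\approx D(h/t)\leq C_0h^{-\beta}t^\zeta\lessapprox t^\zeta.
\]
For $t>1$ this bound on $\lambda(\Omega)$ is trivial.
So Proposition~\ref{p:energy} applies, with a power of $K$ in place of~$K$, and $\M_\rho(S)\gtrapprox\min(L,\rho)$.
By~\eqref{e:S}, the two possible values of this minimum give the two alternatives of the lemma.
\end{proof}

\subsubsection{End of the proof}
\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $a_j:=\M_{\rho^j}(Y)$ and let $C=C(\zeta)$ be the exponent implicit in Lemma~\ref{l:dichotomy}. Call an index $j$
\[
\text{\emph{sparse} if }\ a_{j+1}\geq K^{-C}a_j,\qquad\text{\emph{full} if }\ a_{j+1}\leq K^C\rho\,a_j.
\]
If $\beta$ is small in terms of $\zeta$, then $K^{2C}\rho<1$ and no index is both. By the lemma, if $j\in[3,n-2]$ is not
sparse, then $j+1$ is full, and hence again not sparse. So there is $k\in[3,n-1]$ such that all $j\in[3,k)$ are
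sparse and all $j\in(k,n-1]$ are full. Since $n$ depends only on $\zeta$ and $\rho^n=h^{1/2}$, this implies
\[
a_k\gtrapprox a_3,\qquad D(\rho^{k+1})\gtrapprox D(h^{\frac12}).
\]
The set $Y$ meets at least $|Y|/a_n$ intervals of a grid of mesh $h^{1/2}$, and these lie in $Y(h^{1/2})$. Thus
\[
|Y(h^{\frac12})|\geq\frac{|Y|}{D(h^{1/2})}\gtrapprox\frac{|Y|}{D(\rho^{k+1})}\geq\rho^{k+1}.
\]
Together with~\eqref{e:A1} and Lemma~\ref{l:dual}, this gives
\[
h^\zeta\mY\gtrsim\M_{|Y(h^{1/2})|}(Y)\gtrapprox a_{k+1}\gtrsim\rho\,a_k\gtrapprox\rho\,a_3\gtrsim\rho^4|Y|\gtrapprox h^{2\zeta/3}\mY.
\]
That is, $h^{-\zeta/3}\leq\lceil h^{-\beta}\rceil^{C'}$ with $C'$ depending only on~$\zeta$. If we take $\beta<\zeta/(3C')$,
this is false for small~$h$. Hence \eqref{e:contra} is impossible.
\end{proof}

\subsection{Additive energy of dilates via sums and products}
\label{s:energy}

It remains to prove Proposition~\ref{p:energy}. From now on $K\geq2$ is the number in its statement,
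$a\lessapprox b$ still means $a\leq K^{C(\zeta)}b$, and the constants in $\lesssim$ depend only on~$\zeta$.

\subsubsection{Tools from additive combinatorics}
\label{s:tools}

The following hold for all nonempty bounded open subsets of~$\R$.
\begin{itemize}
\item Ruzsa's triangle inequality~\cite[\S3]{Tao}:
\begin{equation}
\label{e:ruzsa}
|U-W|\,|V|\leq|U-V|\,|V-W|.
\end{equation}
\item The Pl\"unnecke--Ruzsa inequality~\cite[Theorem~6.1]{Ruzsa}:
\begin{equation}
\label{e:plunnecke}
|V_1+\dots+V_k|\,|U|^{k-1}\leq|U+V_1|\cdots|U+V_k|.
\end{equation}
The reference treats finite sets. To get~\eqref{e:plunnecke}, replace each set $U$ by
$\{j\in\mathbb Z\mid[j,j+1]\subset qU\}$ and let $q\to\infty$.
\item The Balog--Szemer\'edi--Gowers theorem~\cite[\S5]{Tao}: there is an absolute constant $C$ such that if $K\geq 2$ and
$\|\one_U*\one_V\|_{L^2}^2\geq K^{-1}(|U|\,|V|)^{3/2}$, then some open sets $U'\subset U$, $V'\subset V$ satisfy
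\[
|U'|\geq K^{-C}|U|,\qquad|V'|\geq K^{-C}|V|,\qquad|U'-V'|\leq K^C(|U|\,|V|)^{1/2}.
\]
This is usually stated for $U'+V'$, but the hypothesis is unchanged by $V\mapsto-V$.
\end{itemize}

\subsubsection{Generating an interval}

\begin{lemma}
\label{l:ring}
Let $\mu$ be a probability measure on $[0,1]$ with $\mu(\Omega)\leq|\Omega|^{\zeta/2}$ for all intervals~$\Omega$. Define
\[
E_0:=\supp\mu\cup\{0,1\},\qquad E_{k+1}:=(E_k-E_k)\cup(E_k\cdot E_k).
\]
Then $[-1,1]\subset E_N$ for some $N$ depending only on~$\zeta$.
\end{lemma}

\begin{proof}
The sets $E_k$ increase, and each is contained in $[-R,R]$ for an integer $R$ depending only on~$k$. A fixed polynomial
with integer coefficients, evaluated at elements of $E_k$, takes values in $E_{k'}$ with $k'$ depending only on $k$ and the polynomial.

\smallskip\noindent
1. We first find $d,k\lesssim1$ and $v_1,\dots,v_d\in[1,2]$ such that
\begin{equation}
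\label{e:span}
[-1,1]\subset v_1E_k+\dots+v_dE_k.
\end{equation}
For $|\xi|\geq1$ we have
\[
\int_1^2|\widehat\mu(v\xi)|^2\,dv\lesssim\int_\R|\widehat\mu(v\xi)|^2e^{-v^2}\,dv
=\sqrt\pi\iint e^{-\xi^2(x-x')^2/4}\,d\mu(x)\,d\mu(x')\lesssim|\xi|^{-\zeta/2}.
\]
Take $d:=\lceil6/\zeta\rceil$. Averaging over $[1,2]^d$, we find $v_1,\dots,v_d$ with
\[
\int_\R(1+|\xi|)\prod_{j=1}^d|\widehat\mu(v_j\xi)|^2\,d\xi\lesssim1.
\]
The product is the Fourier transform of the law of $\sum v_j(x_j-x_j')$, where all $x_j,x_j'$ are independent with law~$\mu$.
So this law has a density with Lipschitz constant $\lesssim1$. The density is largest at~0, since its Fourier transform is
nonnegative, and the largest value is at least $1/(4d)$, since the support lies in $[-2d,2d]$.
It is therefore positive on $[-1/q,1/q]$ for some integer $q\lesssim1$. This interval is then contained in
$\sum v_j(E_0-E_0)$, and multiplying by $q$ gives~\eqref{e:span}.

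\smallskip\noindent
2. Suppose that \eqref{e:span} holds with $d\geq2$. We remove $v_d$, at the cost of increasing $k$ by a bounded amount.
Let $E_k\subset[-R,R]$ as above. Choose an integer $q\in[0,2R+2]$ with $|(R+1)v_d-qv_1|\leq1$.
By~\eqref{e:span}, $(R+1)v_d-qv_1=\sum e_jv_j$ for some $e_j\in E_k$. Rearranged, this reads
\[
cv_d=\sum_{j<d}c_jv_j,\qquad c:=R+1-e_d\geq1,\quad c_1:=e_1+q,\quad c_j:=e_j\ \text{ for }j>1.
\]
Multiplying~\eqref{e:span} by $c$, we get
\[
[-1,1]\subset[-c,c]\subset\sum_{j<d}v_j(cE_k+c_jE_k)\subset\sum_{j<d}v_jE_{k'}
\]
with $k'$ depending only on~$k$. After $d-1$ such steps we have $[-1,1]\subset v_1E_k$ with $k\lesssim1$.
Then $[-\frac12,\frac12]\subset E_k$ and $[-1,1]\subset E_{k+1}$.
\end{proof}

\subsubsection{Proof of the additive energy statement}

\begin{proof}[Proof of Proposition~\ref{p:energy}]
1. We first find one large set $A\subset S$ which is nearly preserved by many dilations. For bounded open sets, write $U\sim V$ if
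$|U|,|V|\gtrapprox L$ and $|U-V|\lessapprox L$. This relation is symmetric, and it is transitive by~\eqref{e:ruzsa}.
It persists under dilation by a factor $\approx1$ and under passing to open subsets of measure $\gtrapprox L$.

Young's inequality, \eqref{e:P1}, and~\eqref{e:P3} show that $|S|\approx|S'|\approx L$.
By the Balog--Szemer\'edi--Gowers theorem, for each $z\in Z$ there are $A_z\subset S$ and $B_z\subset S'$ with $zA_z\sim B_z$.
By Cauchy--Schwarz on $S\times S'$,
\[
\iint|A_z\cap A_w|\,|B_z\cap B_w|\,d\lambda(z)\,d\lambda(w)
\geq\frac1{|S|\,|S'|}\bigg(\int|A_z|\,|B_z|\,d\lambda(z)\bigg)^2\gtrapprox L^2.
\]
So there are $w\in Z$ and $Z'\subset Z$ with $\lambda(Z')\gtrapprox1$, such that $A_z\cap A_w$ and $B_z\cap B_w$ have measure
$\gtrapprox L$ for all $z\in Z'$. Put $A:=A_w$. From $wA\sim B_w\sim wA$ we get $A\sim A$. Then for $z\in Z'$,
\begin{equation}
\label{e:chain}
zA\ \sim\ z(A_z\cap A)\ \sim\ B_z\cap B_w\ \sim\ wA.
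\end{equation}

\smallskip\noindent
2. Define $p(t):=|A+tA|/|A|\geq1$ for $t\in\R$. For $t,t'\neq0$ we have
\begin{equation}
\label{e:rules}
p(tt')\leq p(t)p(t'),\qquad p(t+t')\leq p(1)p(t)p(t'),\qquad p(1/t)=p(t)/|t|.
\end{equation}
The first rule is~\eqref{e:plunnecke} with $U=tA$ and summands $A,tt'A$. The second is~\eqref{e:plunnecke} with $U=A$ and summands
$A,tA,t'A$. The third follows by scaling. Since $A\sim A$, we have $p(-1)\lessapprox1$ and so $p(1)\lessapprox1$; also $p(0)=1$.
Thus the property $p(t)\lessapprox1$ is preserved by any bounded number of sums, differences, products, and divisions by
numbers of size $\gtrapprox1$. It holds for $t=z/w$ with $z\in Z'$, by~\eqref{e:chain}.
It also holds for $t\in[0,\delta/2]$, because then $A+tA\subset S(\delta)$.

\smallskip\noindent
3. We show that $p\lessapprox1$ on all of $[-1,1]$. Let $\mu_0$ be the law of $z/w+u$, where $z$ has law $\lambda$ conditioned on~$Z'$,
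and $u$ is independent and uniformly distributed in $[0,\delta/2]$. Then $\supp\mu_0\subset[0,K^2+1]$, and $p\lessapprox1$ on $\supp\mu_0$.
By~\eqref{e:P2}, we have $\mu_0(\Omega)\lessapprox|\Omega|^\zeta$ when $|\Omega|\geq\delta$, and the density of $\mu_0$ is
$\lessapprox\delta^{\zeta-1}$. So $\mu_0(\Omega)\lessapprox|\Omega|^\zeta$ for all intervals~$\Omega$.

Choose an interval $[a,b]$ which maximizes $\mu_0([a,b])/(b-a)^{\zeta/2}$. Its endpoints lie in $\supp\mu_0$.
The maximum is $\gtrapprox1$ and $\lessapprox(b-a)^{\zeta/2}$, so $b-a\gtrapprox1$.
Let $\mu$ be the image under $t\mapsto(t-a)/(b-a)$ of the measure $\mu_0$ conditioned on $[a,b]$.
By Step~2, $p\lessapprox1$ on $\supp\mu$. By maximality, $\mu(\Omega)\leq|\Omega|^{\zeta/2}$ for all intervals~$\Omega$.
Now Lemma~\ref{l:ring} and Step~2 give $p\lessapprox1$ on $[-1,1]$.

\smallskip\noindent
4. Finally, we average over $t\in[\frac12,1]$. The function $g:=\one_A*\one_{-A}$ is even and satisfies
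$\int g=|A|^2$ and $\int_0^rg\leq|A|\,\M_r(A)$. By Step~3 and Cauchy--Schwarz,
\[
L^3\lessapprox\frac{|A|^2|tA|^2}{|A+tA|}\leq\|\one_A*\one_{tA}\|_{L^2}^2=t^2\int_\R g(tu)g(u)\,du.
\]
Integrating in $t$, we get
\[
L^3\lessapprox|A|\int_\R\frac{\M_{|u|}(A)}{|u|}\,g(u)\,du\leq2|A|^2\,\M_\rho(A)+2|A|^3\,\frac{\M_\rho(A)}\rho.
\]
Here we bounded $\M_{|u|}(A)/|u|$ by~1 for $|u|\leq\rho$, and by $2\M_\rho(A)/\rho$ for $|u|>\rho$.
Since $|A|\approx L$, it follows that $\M_\rho(S)\geq\M_\rho(A)\gtrapprox\min(L,\rho)$.
\end{proof}

\end{document}
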